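\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Slowing, stopping and reversal of prey invasions]{Slowing, stopping and reversal of prey invasions in predator-prey systems with nonlocal or local dispersal: A sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when a specialist predator changes the spreading speed of its prey. We consider predator-prey systems with nonlocal or local dispersal and a monostable or bistable prey, so that Allee effects are allowed. We prove that predators slow down every invasion if and only if the front of the prey is pushed and the linear speed of the predators exceeds the speed of that front. The loss of speed is then bounded below independently of the initial data. In a shifting habitat, the same condition is necessary and sufficient for predators to lower the largest shifting speed that the prey can survive. For highly mobile predators we obtain, in two parameter regimes, the limiting speed of a slowed invasion and the limiting length of a stopped or reversed one. These results establish for the Cauchy problem the phenomena that Owen and Lewis predicted by formal asymptotics. We also show that a slower predator can hold back a faster prey forever, as Ducrot, Giletti and Matano suspected.
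\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A population that colonizes new territory, or that must follow a moving climate zone, is usually accompanied by its natural enemies. Whether these enemies can hold it back matters both for biological control and for conservation. A well-known example is the recolonization of Mount St.\ Helens by lupins, which was slowed by insect herbivores \cite{FB}. Motivated by this example, Owen and Lewis \cite{OL} studied reaction-diffusion models with highly mobile predators. Formal asymptotics and simulations led them to three conclusions: a logistic prey cannot be slowed, a prey with a weak Allee effect can be slowed, and a prey with a strong Allee effect can be stopped or driven back.

The rigorous theory of spreading has developed around the first conclusion. Ducrot, Giletti and Matano \cite{DGM} proved that a prey of KPP type spreads at its own speed whether or not predators catch up with it. Ducrot and Jin \cite{DJ} treated time-dependent coefficients by means of pointwise estimates between the two species. For shifting habitats we refer to Choi, Giletti and Guo \cite{CGG}, Lam and Lee \cite{LL} and Jin \cite{Jin}. Recently, Tao, Li, Ruan and Xu \cite{TLRX} used Hamilton-Jacobi equations to classify the spreading speeds of a logistic prey with nonlocal dispersal in a shifting habitat, assuming that it outruns its predators. Their formulas for the prey again contain no parameter of the predators.

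Much less is known in the cases where predation can affect the speed. Particular traveling waves and their local stability were studied in \cite{G,GJ}, and singular limits of related systems on bounded time intervals in \cite{Chen92}. These results do not give the spreading speed of localized data. In \cite[Remark 2.4]{DGM} it is observed that a monostable prey still escapes if even its linear speed exceeds that of the predators, and it is suspected that the prey may otherwise be slowed. To our knowledge, no such slowdown has been proved. The difficulty is that the system has no comparison principle, while the speed is no longer decided at the leading edge, where the equations decouple.

We study the system
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
&u_t=\D_1u+u\,[g(u)+\alpha(x-c_et)-av], &&(x,t)\in\R\times\R^+,\\
&v_t=\D_2v+rv\,(-1+bu-v), &&(x,t)\in\R\times\R^+,\\
&u(x,0)=u_0(x),\quad v(x,0)=v_0(x), &&x\in\R.
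\end{aligned}\right.
\end{equation}
This is the model of \cite{TLRX} with a general per capita growth rate $g$ for the prey. Here $a,r>0$ and $\V:=b-1>0$. Unless stated otherwise, the initial data are continuous and compactly supported, with $0\leqslant u_0\leqslant1$, $0\leqslant v_0\leqslant\V$, $u_0\not\equiv0$ and $v_0\not\equiv0$. Then $0\leqslant u\leqslant 1$ and $0\leqslant v\leqslant\V$ for all times. The dispersal operators satisfy
\begin{itemize}
\item[\bf (J)] Either $\D_iw=d_i(J_i*w-w)$ for $i=1,2$, where $J_i\in C^1(\R)$ is even, nonnegative and compactly supported, with $J_i(0)>0$ and $\int_\R J_i=1$; or $\D_iw=d_iw_{xx}$ for $i=1,2$. In both cases $d_i>0$.
\end{itemize}
Accordingly, $H_i(\lambda)$ denotes $d_i(\int_\R J_i(y)e^{\lambda y}dy-1)$ or $d_i\lambda^2$. We write $f(u)=ug(u)$ and assume
\begin{itemize}
\item[\bf (G)] $g\in C^2(\R)$ and $g(1)=0>g'(1)$. Either $g>0$ on $(0,1)$ (monostable case), or $g<0$ on $[0,\theta)$, $g>0$ on $(\theta,1)$ and $g'(\theta)>0$ for some $\theta\in(0,1)$ (bistable case). Moreover, $c_1^*>0$.
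\end{itemize}
Here $c_1^*$ is the speed of the traveling front of $w_t=\D_1w+f(w)$ from $1$ to $0$. It is the minimal speed in the monostable case and the unique speed in the bistable case. Assumptions (J) and (G) hold throughout. The habitat is either homogeneous, $\alpha\equiv0$, or deteriorates from the left:
\begin{itemize}
\item[\bf (A)] $c_e>0$, and $\alpha\in C^1(\R)$ is bounded and nondecreasing, with $\alpha=0$ on $[0,\infty)$ and $\alpha(-\infty)<-\max_{[0,1]}g$.
\end{itemize}

The linear speeds of the prey and of the predators are
\[
c_1^0=\inf_{\lambda>0}\frac{H_1(\lambda)+\max\{g(0),0\}}{\lambda},\qquad
c_2^*=\inf_{\mu>0}\frac{H_2(\mu)+r\V}{\mu}.
\]
One always has $c_1^0\leqslant c_1^*$. We call the front of the prey \emph{pulled} if $c_1^0=c_1^*$ and \emph{pushed} otherwise, so bistable fronts count as pushed. The criterion of this paper is
\begin{itemize}
\item[\bf (S)] $c_1^0<c_1^*<c_2^*$.
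\end{itemize}
The upper and lower rightward spreading speeds of the prey are
\[
\overline c_u=\inf\Big\{c>0:\lim_{t\to\infty}\sup_{x\geqslant ct}u(x,t)=0\Big\},\qquad
\underline c_u=\sup\Big\{c>0:\liminf_{t\to\infty}\sup_{x\geqslant ct}u(x,t)>0\Big\},
\]
with $\sup\emptyset=0$. Comparison with the scalar equation gives $\underline c_u\leqslant\overline c_u\leqslant c_1^*$. When $\alpha\equiv0$, the leftward speeds are treated by reflection.

\subsection{Analytical framework}
We do not track the front of the prey itself, since it might oscillate or disappear. We track an upper barrier for $u$, built from the predator-free front, together with the density of predators near this barrier. On each time interval there are two possibilities. If $u$ falls noticeably below the barrier, the stability of a pushed front lets us move the barrier back by a fixed distance. If $u$ stays close to the barrier, then the density of predators doubles, because $c_2^*>c_1^*$. As $v$ is bounded, the first possibility occurs with positive frequency, and the delay grows linearly in time.

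For large $d_2$ we follow the two-scale picture of \cite{OL}. On the scale of the predators, the range of the prey is a slowly moving interval. On the scale of the prey, the predators act as a spatially constant mortality. We prove that the solution returns, within a bounded time, to a fixed class of states with sharp edges. Iterating this statement justifies the picture for all times.

The scalar tools are classical in spirit. The barriers are those of Fife and McLeod \cite{FM} and Rothe \cite{Rothe}, and the way we move them is the squeezing method of Chen \cite{Chen97}. We prove the versions that we need.

\subsection{Advances and new phenomena}
\begin{itemize}
\item \textbf{A sharp criterion.} An Allee effect is not enough for a slowdown, since a weak one may leave the front pulled. The exact condition is (S). We impose no restriction on the strength of predation or on the dispersal rates, and the borderline cases are included.
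\item \textbf{Extinction caused by predators.} Under (S) there is an interval of shifting speeds that the prey can survive alone, but for which any number of predators, however small, leads to the extinction of both species.
\item \textbf{Range limits in a homogeneous habitat.} Mobile predators can confine a prey with a strong Allee effect to a range of finite length. A shorter initial range expands to this length and a longer one contracts to it.
\item \textbf{Dependence on the initial data.} When $c_1^0<c_2^*<c_1^*$, two compactly supported initial data can produce different spreading speeds.
\end{itemize}

\subsection{Main theorems}
The first theorem shows that every invasion is slowed if and only if (S) holds.

\begin{theorem}\label{thm:criterion}
Let $\alpha\equiv0$.
\begin{enumerate}
\item[\rm(a)] If {\rm(S)} holds, there is $\eta>0$, independent of the initial data, such that every solution satisfies $\overline c_u\leqslant c_1^*-\eta$.
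\item[\rm(b)] Every solution satisfies $\underline c_u\geqslant c_1^0$. In particular, if $c_1^0=c_1^*$, then $\underline c_u=\overline c_u=c_1^*$.
\item[\rm(c)] If $c_1^0<c_1^*$ and $c_2^*\leqslant c_1^*$, then $\underline c_u=\overline c_u=c_1^*$ whenever $L$ is sufficiently large and
\begin{equation}\label{eq:headstart}
\one_{[-L,L]}\leqslant u_0\leqslant\one_{[-L-1,L+1]},\qquad \operatorname{supp}v_0\subset[-L/2,L/2].
\end{equation}
\end{enumerate}
\end{theorem}

We say that the prey \emph{persists} if $\liminf_{t\to\infty}\sup_xu(x,t)>0$.

\begin{theorem}\label{thm:shift}
Assume that {\rm(A)} holds.
\begin{enumerate}
\item[\rm(a)] If $c_e>c_1^*$, every solution tends to $(0,0)$ uniformly. If $c_e<c_1^*$ and $v_0\equiv0$, the prey persists for suitable $u_0$.
\item[\rm(b)] If {\rm(S)} holds and $c_e>c_1^*-\eta$, with $\eta$ as in Theorem \ref{thm:criterion}, then every solution with $v_0\not\equiv0$ tends to $(0,0)$ uniformly.
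\item[\rm(c)] If {\rm(S)} fails and $c_e<c_1^*$, the prey persists for suitable data with $v_0\not\equiv0$.
\end{enumerate}
\end{theorem}

Next we let $d_2\to\infty$ with everything else fixed, and put $\eps=(H_2''(0)/2)^{-1/2}$, so that $\eps\to0$. For this part we assume that predators cannot eliminate a dense, spatially uniform prey:
\begin{itemize}
\item[\bf (H)] There is $\theta_0\in(0,1)$ such that $g'>0$ on $[0,\theta_0)$, $g'<0$ on $(\theta_0,1]$ and $a\V<g(\theta_0)$.
\end{itemize}
For $\kappa\in[0,a\V]$, let $h(\kappa)\in(\theta_0,1]$ solve $g(h)=\kappa$. Set $f_\kappa(u)=f(u)-\kappa u$, and let $c(\kappa)$ be the minimal or unique speed of fronts of $w_t=\D_1w+f_\kappa(w)$ from $h(\kappa)$ to $0$. Thus $c(0)=c_1^*$.

For $\ell\in[0,\infty]$, let $\Omega_\ell=(-2\ell,0)$ and let $\Phi_\ell$ be the largest solution of
\begin{equation}\label{eq:steady}
\Phi''+r\Phi\,\big[b\,h(a\Phi)\one_{\Omega_\ell}-1-\Phi\big]=0\quad\text{in }\R,\qquad 0\leqslant\Phi\leqslant\V .
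\end{equation}
Then $\kappa(\ell):=a\Phi_\ell(0)$ is the mortality of the prey at the edge of a range of length $2\ell/\eps$. By Lemma \ref{lem:steady}, $\kappa_\infty:=\kappa(\infty)$ is determined by
\begin{equation}\label{eq:kinf}
b\int_{\kappa_\infty/a}^{v^*}s\,h(as)\,ds=\frac{(v^*)^2}{2}+\frac{(v^*)^3}{3},\qquad\text{where } b\,h(av^*)=1+v^*.
\end{equation}
We distinguish two regimes:
\begin{itemize}
\item[\bf (P1)] $c(\kappa_\infty)>c_1^0$.
\item[\bf (P2)] $g(0)<0$ and $c(\kappa_\infty)<0$. In the nonlocal case, also $d_1>\max_{[0,1]}f'$.
\end{itemize}
The condition on $d_1$ excludes discontinuous standing fronts. Under (P2) there is a unique $\ell_*\in(0,\infty)$ such that
\begin{equation}\label{eq:maxwell}
\int_0^{h(\kappa)}f_\kappa(u)\,du=0\qquad\text{for }\kappa=\kappa(\ell_*).
\end{equation}

\begin{theorem}\label{thm:mobile}
Let $\alpha\equiv0$. Assume {\rm(H)} and either {\rm(P1)} or {\rm(P2)}. Fix $m\in(\theta_0,h(a\V))$, $K>0$ and $\eta>0$. There are $\eps_0,L_0,K',\lambda>0$ with the following property. If $\eps\leqslant\eps_0$, $L\geqslant L_0$ and
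\[
m\one_{[-L,L]}\leqslant u_0\leqslant\one_{[-L-K,L+K]},
\]
then for every $v_0\not\equiv0$ there are functions $X^-(t)<X^+(t)$ such that, for all $t\geqslant0$,
\begin{equation}\label{eq:range-all-t}
\theta_0\one_{[X^-(t)+K',\,X^+(t)-K']}(x)\leqslant u(x,t)\leqslant K'e^{-\lambda\dist(x,[X^-(t),X^+(t)])}.
\end{equation}
They satisfy the following alternatives.
\begin{enumerate}
\item[\rm(a)] {\rm(Slowing.)} Under {\rm(P1)} we have $c(\kappa_\infty)<c_1^*$ and
\[
\limsup_{t\to\infty}\Big|\pm\frac{X^\pm(t)}{t}-c(\kappa_\infty)\Big|\leqslant\eta .
\]
\item[\rm(b)] {\rm(Stopping and reversal.)} Under {\rm(P2)},
\[
\limsup_{t\to\infty}\Big|\frac{\eps}{2}\big(X^+(t)-X^-(t)\big)-\ell_*\Big|\leqslant\eta,\qquad
\limsup_{t\to\infty}\frac{|X^\pm(t)|}{t}\leqslant\eta .
\]
If the initial data are even, then $X^\pm$ are bounded.
\end{enumerate}
\end{theorem}

In case (b) the total prey population stays bounded, and the invasion is reversed if $\eps L>\ell_*+\eta$. As an example, let $\D_1=\partial_{xx}$ and $g(u)=(u-\theta)(1-u)$ with $|\theta|<1/2$. The classical formula for cubic nonlinearities gives
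\begin{equation}\label{eq:cubic}
c(\kappa)=\frac{3\sqrt{(1-\theta)^2-4\kappa}-1-\theta}{2\sqrt2}.
\end{equation}
Here (P1) holds if $a$ is small, and (P2) holds if $a\V<1/16$ and $\theta$ is close to $1/2$.

The last theorem shows that the scenario suspected in \cite[Remark 2.4]{DGM} does occur. In particular, Theorem \ref{thm:criterion}(c) cannot be extended to all initial data.

\begin{theorem}\label{thm:capture}
Let $\alpha\equiv0$ and let the dispersal be local. There are parameters and a function $g$, positive on $[0,1)$, for which $c_1^0<c_2^*<c_1^*$, some solutions satisfy $\underline c_u=c_1^*$, and others satisfy $\overline c_u<c_2^*$.
\end{theorem}

\begin{remark}
The proofs of Theorems \ref{thm:criterion} and \ref{thm:shift} use only three properties of the interaction. First, $v$ is bounded. Second, the per capita predation rate lies between two positive multiples of $v$. Third, the per capita growth rate $G(u,v)$ of the predators is Lipschitz, strictly increasing in $u$ and nonincreasing in $v$, with $G(0,0)<0<G(1,0)$. They therefore apply to other models with a uniform bound on $v$, such as those of Holling type II, with $G(1,0)$ in place of $r\V$.

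We do not prove that $\underline c_u=\overline c_u$ under (S) for fixed $d_2$. Theorem \ref{thm:mobile} does not cover a monostable prey with $c(\kappa_\infty)\leqslant c_1^0$, and in (b) it does not exclude a slow drift of the range for data that are not even. Through (H), it also relies on the self-limitation of the predators in \eqref{eq:system}.
\end{remark}

\textbf{Outline of the paper.} Section \ref{sec:prelim} collects the scalar tools. Section \ref{sec:upper} proves the slowdown. Section \ref{sec:lower} gives the lower bounds and completes the proofs of Theorems \ref{thm:criterion} and \ref{thm:shift}. Section \ref{sec:limit} analyzes the two limiting problems for mobile predators, and Section \ref{sec:formulas} proves Theorems \ref{thm:mobile} and \ref{thm:capture}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dispersal operators}
The letters $C$ and $k$ denote positive constants that may change from line to line. Fix $M\geqslant1$ such that the kernels are supported in $[-M,M]$, with $M=1$ in the local case. Solutions with bounded measurable data are understood in the mild sense. We use the scalar comparison principle on $\R$ and on moving half-lines. In the latter case, the ordering must be known on the adjacent strip of width $M$.

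The semigroup $S_i(t)=e^{t\D_i}$ is convolution with an even probability measure, and $S_i(t)e^{-\lambda x}=e^{tH_i(\lambda)-\lambda x}$. For $t>0$ this measure has a positive continuous density, plus an atom at the origin in the nonlocal case. Suppose that $D,F\geqslant0$ are bounded and $D_t\geqslant\D_iD-CD+F$. By Duhamel's formula, for any $R,T\geqslant1$ there is $k>0$ such that
\begin{equation}\label{eq:positivity}
D(x,t)\geqslant k\int_{x-R}^{x+R}D(y,0)\,dy+k\int_0^{t-1}\!\!\int_{x-R}^{x+R}F(y,s)\,dy\,ds,\qquad 1\leqslant t\leqslant T.
\end{equation}

The prey solves an equation of the form
\begin{equation}\label{eq:scalar}
w_t=\D_1w+f(w)-p(x,t)w
\end{equation}
with $p\geqslant0$ bounded, namely $p=av-\alpha$. If $w,\tilde w$ are $[0,1]$-valued solutions with coefficients $p,\tilde p$, then
\begin{equation}\label{eq:locality}
|w-\tilde w|(t)\leqslant e^{Ct}\Big[S_1(t)|w-\tilde w|(0)+\int_0^tS_1(t-s)\big(|p-\tilde p|\,\tilde w\big)(s)\,ds\Big].
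\end{equation}
Thus, on a bounded time interval and up to any prescribed error, $w(x,t)$ depends only on the data and on $p$ in a bounded neighborhood of $x$. We call this property \emph{locality}. Also, for each $\lambda>0$,
\begin{equation}\label{eq:crude}
w(\cdot,0)\leqslant e^{-\lambda x}\quad\text{implies}\quad w(\cdot,t)\leqslant e^{Ct-\lambda x}.
\end{equation}

\subsection{Pushed fronts}
In the rest of this section, either $\kappa=0$ and $h(0)=1$, or (H) holds and $\kappa\in[0,a\V]$. Write $h=h(\kappa)$. Then $f_\kappa$ is monostable or bistable on $[0,h]$. A \emph{front} is a nonincreasing solution, in the sense of distributions, of
\[
\D_1U+cU'+f_\kappa(U)=0,\qquad U(-\infty)=h,\quad U(+\infty)=0.
\]
We use the following known facts. See \cite{AW,FM} for local dispersal and \cite{BFRW,Chen97,CDM,W,Y} for nonlocal dispersal.
\begin{itemize}
\item For a monostable nonlinearity, fronts exist exactly for $c\geqslant c(\kappa)$, and $c(\kappa)>0$ is the spreading speed. For a bistable nonlinearity, they exist exactly for $c=c(\kappa)$. By comparison, this speed is nondecreasing with respect to the nonlinearity.
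\item A front is \emph{regular}, that is, a classical solution of class $C^1$ with $U'<0$, if the dispersal is local, or $c\neq0$, or $d_1>\max_{[0,1]}f'$. The speed of a regular front has the sign of $\int_0^hf_\kappa$.
\end{itemize}
From now on $c=c(\kappa)$. We assume that fronts with this speed are regular, and that for some $\lambda>0$ and $\delta_0\in(0,h)$,
\begin{equation}\label{eq:steep}
H_1(\lambda)+\bar g<\lambda c,\qquad\text{where }\bar g:=\max_{[0,\delta_0]}g.
\end{equation}
Such $\lambda$ and $\delta_0$ exist if $c>c_1^0$ or $g(0)<0$. Fix also $\lambda'>\lambda$ satisfying \eqref{eq:steep}. The fast decay of pushed fronts is known (see \cite{WXZ} for the nonlocal case), but we need an explicit bound.

\begin{lemma}\label{lem:decay}
There is a front $U=U_\kappa$ with speed $c$ such that $U(0)=\delta_0$ and $U(z)\leqslant e^{-\lambda'z}$. Moreover, $|U'(z)|\leqslant Ce^{-\lambda'z}$ and $U'(-\infty)=0$.
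\end{lemma}

\begin{proof}
First let $U$ be a regular front of any bistable nonlinearity $F\leqslant f$, with $U(0)=\delta_0$ and with a speed $\tilde c$ such that $H_1(\lambda')+\bar g<\lambda'\tilde c$. Since $F'(0)<0$ and $F'(0)\leqslant\bar g$, we can choose $\lambda''>\lambda'$ and $0<\sigma<-F'(0)$ with $H_1(\lambda'')-\sigma<\lambda''\tilde c$. For large $z$ we have $\D_1U+\tilde cU'-\sigma U\geqslant0$, while $e^{-\lambda''z}$ satisfies the opposite inequality. The maximum principle gives $U\leqslant Ce^{-\lambda''z}$. Hence $Ue^{\lambda'z}$ attains its maximum at some point $z_1$, where
\[
0=\D_1U+\tilde cU'+F(U)\leqslant\big(H_1(\lambda')-\lambda'\tilde c+g(U)\big)U.
\]
It follows that $g(U(z_1))>\bar g$. So $U(z_1)>\delta_0$ and $z_1<0$, which yields $Ue^{\lambda'z}\leqslant1$. This settles the bistable case.

If $f_\kappa$ is monostable, take bistable nonlinearities $F_n$ increasing to $f_\kappa$, with $F_n=f_\kappa$ on $[1/n,h]$. Their speeds increase to some $c_\infty\leqslant c$. Normalize their fronts to cross the level $\delta_0$ at $0$. By Helly's theorem, a subsequence converges to a monotone solution for $f_\kappa$ with speed $c_\infty$. Its limits at $\pm\infty$ are zeros of $f_\kappa$ on either side of $\delta_0$. It is therefore a front, and $c_\infty=c$ by minimality. The first part applies for large $n$, and the bound passes to the limit.

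The assertions on $U'$ follow from the equation for $U$. In the local case one uses interior estimates. In the nonlocal case with $c=0$ one uses $(d_1-f_\kappa'(U))U'=d_1J_1'*U$.
\end{proof}

\subsection{Barriers}
Let $\N[w]=w_t-\D_1w-f_\kappa(w)$. For $0\leqslant\gamma<\lambda$, let $\psi_\gamma$ be a smooth nonincreasing function equal to $e^{-\gamma z}$ for $z\leqslant0$ and to $e^{-\lambda z}$ for $z\geqslant1$. Write $\psi=\psi_0$.

\begin{lemma}\label{lem:barrier}
For each sufficiently small $\gamma\geqslant0$ there are $\beta,B,q_0>0$ with the following property. Let $q=q(t)\in(0,q_0]$ be of class $C^1$, let $\xi\in\R$, and set
\[
w^\pm=(U\pm q\psi_\gamma)(\zeta),\qquad \zeta=x-ct-\xi\mp B\int_0^tq.
\]
Then $\pm\N[w^\pm]\geqslant(q'+2\beta q)\psi_\gamma(\zeta)$ wherever $q\psi_\gamma(\zeta)\leqslant q_0$.
\end{lemma}

\begin{proof}
For small $\gamma$, both $H_1(\lambda)-c\lambda+f_\kappa'(0)$ and $H_1(\gamma)-c\gamma+f_\kappa'(h)$ are negative. Hence there are $R,\beta,\nu_1>0$ such that
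\begin{equation}\label{eq:far}
\D_1\psi_\gamma+\tilde c\,\psi_\gamma'+f_{\tilde\kappa}'(\vartheta)\psi_\gamma\leqslant-3\beta\psi_\gamma\qquad\text{for }|\zeta|\geqslant R,
\end{equation}
whenever $|\tilde c-c|$, $|\tilde\kappa-\kappa|$ and $|\vartheta-U(\zeta)|$ are at most $\nu_1$. For some $\vartheta$ between $U$ and $w^\pm$,
\begin{equation}\label{eq:residual}
\pm\N[w^\pm]=Bq|U'|\mp Bq^2\psi_\gamma'+q'\psi_\gamma-q\big(\D_1\psi_\gamma+c\psi_\gamma'+f_\kappa'(\vartheta)\psi_\gamma\big).
\end{equation}
Choose $B$ so large that on $[-R,R]$, for $|\vartheta|\leqslant2$, the quantity $B|U'|$ exceeds the last bracket by $3\beta\psi_\gamma$. Then choose $q_0\leqslant\min\{\nu_1,1\}$ with $Bq_0|\psi_\gamma'|\leqslant\beta\psi_\gamma$.
\end{proof}

With $\gamma=0$ and $0<q\leqslant q_0$, define
\[
W_q^\pm(z)=(U\pm q\psi)(z\pm Bq/\beta).
\]
By Lemma \ref{lem:barrier}, $W^+_{qe^{-\beta t}}(x-ct)$ is a supersolution and $W^-_{qe^{-\beta t}}(x-ct)$ is a subsolution of $\N[w]=0$. By Lemma \ref{lem:decay}, $W_q^-(z)<0$ for large $z$, and
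\begin{equation}\label{eq:WU}
|W_q^\pm-U|\leqslant C_1q\psi,\qquad \lim_{|z|\to\infty}U'(z)/\psi(z)=0.
\end{equation}
The next lemma says that a local deficit causes a permanent delay.

\begin{lemma}\label{lem:squeeze}
For any $R,\sigma>0$ there are $\delta>0$ and $q_1,q_2\in(0,q_0]$ with the following property. Let $0\leqslant w\leqslant1$, $\N[w]\leqslant0$ and $q\leqslant q_1$. If
\[
w(\cdot,0)\leqslant W_q^+\quad\text{and}\quad\int_{-R}^R\big(W_q^+-w(\cdot,0)\big)\geqslant\sigma,
\]
then $w(z+ct,t)\leqslant W^+_{q_2e^{-\beta(t-1)}}(z+\delta)$ for $t\geqslant1$. Likewise, if $\N[w]\geqslant0$, $w(\cdot,0)\geqslant W_q^-$ and $\int_{-R}^R(w(\cdot,0)-W_q^-)\geqslant\sigma$, then $w(z+ct,t)\geqslant W^-_{q_2e^{-\beta(t-1)}}(z-\delta)$ for $t\geqslant1$.
\end{lemma}

\begin{proof}
Let $C_2$ satisfy $\psi(z)\leqslant C_2\psi(z+s)$ for $|s|\leqslant1$, and set $\nu=\beta/(3BC_2)$. By \eqref{eq:WU} there is $R'$ such that $|U'(z+s)|\leqslant\nu\psi(z)$ for $|z|\geqslant R'$ and $|s|\leqslant1$.

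The function $D=W^+_{qe^{-\beta t}}(x-ct)-w$ is nonnegative and satisfies $D_t\geqslant\D_1D-CD$. By \eqref{eq:positivity}, $D(z+c,1)\geqslant k\sigma$ for $|z|\leqslant R'$. Choose $\delta\leqslant1/2$ such that $2\delta\|U'\|_\infty\leqslant k\sigma$ and $q_2:=\beta\delta/B\leqslant q_0$. Then choose $q_1\leqslant q_0$ with $C_1q_1\leqslant\nu\delta$. We obtain
\begin{align*}
w(z+c,1)&\leqslant U(z)+\nu\delta\psi(z)-k\sigma\one_{[-R',R']}(z)\\
&\leqslant U(z+2\delta)+3\nu\delta\psi(z)\leqslant(U+q_2\psi)(z+2\delta)=W_{q_2}^+(z+\delta).
\end{align*}
The first assertion follows by comparison. The second is proved in the same way with the signs reversed.
\end{proof}

\section{The upper bound for the spreading speed of the prey}\label{sec:upper}

In this section (S) holds, $\kappa=0$ and $c=c_1^*$. The function $\alpha$ may be any bounded continuous nonpositive function, so that $\N[u]\leqslant-auv$. No constant below depends on $\alpha$ or $c_e$. We first show that predators multiply as long as the prey follows its barrier. The lemma does not require compactly supported data.

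\begin{lemma}\label{lem:double}
There are an interval $I$ of length one and constants $R,T\geqslant1$ and $\sigma\in(0,q_0]$ with the following property. Suppose that $q\leqslant\sigma$ and $u(\cdot,0)\leqslant W_q^+$, and that $D=W^+_{qe^{-\beta t}}(x-ct)-u$ satisfies
\begin{equation}\label{eq:good}
\int_{-R}^RD(z+ct,t)\,dz<\sigma\qquad\text{for all }t\in[0,T].
\end{equation}
Then $\inf_{I+cT}v(\cdot,T)\geqslant2\inf_Iv(\cdot,0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:positivity} there is $k_0>0$ such that, for every unit interval $I$,
\begin{equation}\label{eq:k0}
\inf_{I+c}v(\cdot,t+1)\geqslant k_0\int_Iv(\cdot,t).
\end{equation}
For every $A\geqslant1$, the function $e^{r\V t}S_2(t)\one_I$ dominates a solution of $w_t=\D_2w+r\V w(1-w/A)$, and that solution spreads with speed $c_2^*>c$. We can therefore fix $\tau\geqslant1$, independent of $I$, with
\[
\int_{I+c\tau}e^{r\V\tau}S_2(\tau)\one_I\geqslant3/k_0.
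\]
Set $T=\tau+1$. The growth rate of the predators is $r\V-\Theta$, where $\Theta=r(b(1-u)+v)$ is bounded and nonnegative. Let $\varphi$ solve $\varphi_t=\D_2\varphi+(r\V-\Theta)\varphi$ with $\varphi(\cdot,0)=\one_I$. Then $v\geqslant\varphi\inf_Iv(\cdot,0)$ and $\varphi\leqslant e^{r\V t}$. Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\int_{I+c\tau}\varphi(\cdot,\tau)\geqslant\frac3{k_0}-e^{r\V\tau}\int_0^\tau\!\!\int_\R\Theta\,\omega\,dx\,ds,\qquad\omega(\cdot,s)=S_2(\tau-s)\one_{I+c\tau}.
\end{equation}
In view of \eqref{eq:k0}, it suffices to make the last term at most $1/k_0$.

Write $z=x-cs$. We have $0\leqslant\omega\leqslant1$, $\int\omega\,dx=1$ and
\[
\Theta\leqslant rb(1-U(z))+rb(U(z)-u)_++rv.
\]
First choose $R_0$, independent of $I$, such that the set $\{\dist(z,I)>R_0\}$ contributes at most $1/(3k_0)$ to the last term of \eqref{eq:duhamel}. Next place $I$ so far to the left that $rb(1-U)$ contributes at most $1/(3k_0)$ on the complementary set. Then choose $R$ such that $[-R,R]$ contains the $R_0$-neighborhood of $I$.

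Let $Q=\{|z|\leqslant R,\ 0\leqslant s\leqslant\tau\}$. Since $(U-u)_+\leqslant D+C_1q$, we get $\iint_Q(U-u)_+\leqslant C\sigma$ from \eqref{eq:good}. Moreover, $D_t\geqslant\D_1D-CD+auv$. Hence \eqref{eq:positivity} and \eqref{eq:good} at time $T$ give $\iint_Quv\leqslant C\sigma$. Finally, $U(R)v\leqslant uv+\V(U-u)_+$ on $Q$, so $\iint_Qv\leqslant C\sigma$. The remaining contribution is thus at most $C\sigma$, and we take $\sigma$ small.
\end{proof}

\begin{proposition}\label{prop:slow}
There is $\eta\in(0,c_1^*)$, independent of the initial data, such that every solution satisfies
\[
u(x,t)\leqslant Ce^{-\lambda(x-(c_1^*-\eta)t)},
\]
where $C$ depends on the initial data.
\end{proposition}

\begin{proof}
Take $I,R,T,\sigma$ from Lemma \ref{lem:double}, and then $\delta,q_1,q_2$ from Lemma \ref{lem:squeeze}. We may assume that $q_1\leqslant\sigma$. Fix $T_1\geqslant1$ with $q_2e^{-\beta(T_1-1)}\leqslant q_1$. We construct times $t_j$ and points $X_j$ such that
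\begin{equation}\label{eq:induction}
u(\cdot+X_j,t_j)\leqslant W_q^+\quad\text{for some }q\leqslant q_1,
\end{equation}
and we set $n_j=\inf_{X_j+I}v(\cdot,t_j)$. Since $u_0$ lies below a translate of $W^+_{q_1}$, we can start with $t_0=1$. Then $n_0>0$ by \eqref{eq:positivity}. Given $(X_j,t_j)$, move the origin to this point and distinguish two cases.

\textbf{Case 1: \eqref{eq:good} holds.} Put $t_{j+1}=t_j+T$ and $X_{j+1}=X_j+cT$. Then \eqref{eq:induction} is preserved by comparison, and $n_{j+1}\geqslant2n_j$ by Lemma \ref{lem:double}.

\textbf{Case 2: \eqref{eq:good} fails at some time in $[0,T]$.} Lemma \ref{lem:squeeze}, applied at that time, shows that \eqref{eq:induction} holds with
\[
t_{j+1}=t_j+T+T_1,\qquad X_{j+1}=X_j+c(T+T_1)-\delta.
\]
By \eqref{eq:positivity}, $n_{j+1}\geqslant2^{-A}n_j$, where $A>0$ is independent of $j$ and of the solution.

Suppose that Case 2 occurs in $N_j$ of the first $j$ steps. Then
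\[
\V\geqslant n_j\geqslant2^{\,j-N_j-AN_j}n_0,
\]
so $N_j\geqslant j/(1+A)-C$. Since $j\geqslant(t_j-1)/(T+T_1)$, it follows that
\[
X_j=X_0+c(t_j-1)-\delta N_j\leqslant(c-\eta)t_j+C\qquad\text{for any }\eta\leqslant\frac{\delta}{(1+A)(T+T_1)}.
\]
The result follows from \eqref{eq:induction} and \eqref{eq:crude}.
\end{proof}

\section{Lower bounds and persistence of the prey}\label{sec:lower}

In this section either $\alpha\equiv0$ or (A) holds.

\subsection{The linear speed}
The following pointwise estimate is of the type introduced by Ducrot and Jin \cite{DJ}.

\begin{lemma}\label{lem:pointwise}
For every $\sigma>0$ there are $T,C>0$ such that $v\leqslant\sigma+Cu$ for $t\geqslant T$.
\end{lemma}

\begin{proof}
Choose $T$ with $\V e^{-rT}\leqslant\sigma/2$. Since $v_t\leqslant\D_2v-rv+rb\V u$,
\[
v(x,t)\leqslant\frac\sigma2+rb\V\int_0^T\big[S_2(s)u(\cdot,t-s)\big](x)\,ds,\qquad t\geqslant T.
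\]
On the other hand, $[S_1(s)u(\cdot,t-s)](x)\leqslant e^{Cs}u(x,t)$. The measure of $S_2(s)$ is absolutely continuous with respect to that of $S_1(s)$. So if $u(x_n,t_n)\to0$ and $t_n\geqslant T$, the integrand tends to $0$ for each $s>0$, and so does the integral. Hence there is $\sigma'>0$ such that $u\leqslant\sigma'$ implies $v\leqslant\sigma$ for $t\geqslant T$. Take $C=\V/\sigma'$.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $g(0)>0$. If $\alpha\equiv0$, or if {\rm(A)} holds with $c_e<c_1^0$, then $\underline c_u\geqslant c_1^0$. The case $v_0\equiv0$ is allowed.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:pointwise}, for $t\geqslant T$ the function $u$ is a positive supersolution of
\[
w_t=\D_1w+w\,[g(0)-a\sigma+\alpha(x-c_et)-Cw].
\]
Let $c_\sigma=\inf_{\lambda>0}(H_1(\lambda)+g(0)-a\sigma)/\lambda$ with $\sigma$ small. Nontrivial nonnegative solutions of this KPP equation converge to a positive constant along $x=ct$. This holds for $0<c<c_\sigma$ if $\alpha\equiv0$ \cite{AW,W}, and for $c_e<c<c_\sigma$ under (A) \cite{LBSF,LWZ}. Let $\sigma\to0$.
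\end{proof}

\subsection{Escape of a pushed front}
When $c_2^*=c_1^*$, no gap of linear size opens between the two species. We show that a gap of order at least $t^{1/3}$ does open, and that this is enough.

\begin{proposition}\label{prop:escape}
Let $c_1^0<c_1^*$ and $c_2^*\leqslant c_1^*$. Assume that $\alpha\equiv0$, or that {\rm(A)} holds with $c_e<c_1^*$. If \eqref{eq:headstart} holds with $L$ sufficiently large, then $\sup_{x\geqslant c_1^*t}u(x,t)\geqslant1/2$ for all $t\geqslant0$. The case $v_0\equiv0$ is allowed.
\end{proposition}

\begin{proof}
Let $\kappa=0$, $c=c_1^*$ and $z=x-L-ct$. The upper barrier gives $K_1>0$, independent of $L$, such that $u\leqslant1/2$ for $z\geqslant K_1-M$.

\textbf{Step 1: the predators fall behind.} Since $c_2^*\leqslant c$, there is $\Gamma\geqslant r\V$ with $\min_{\mu>0}(H_2(\mu)+\Gamma)/\mu=c$. The minimizer $\mu$ satisfies $H_2(\mu)+\Gamma=c\mu$ and $H_2'(\mu)=c$. Define
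\[
\rho(t)=\big(\rho_0^3+H_2''(\mu)t/\mu\big)^{1/3},\qquad\rho_0=L/2.
\]
Then $3\mu\rho'=H_2''(\mu)/\rho^2$, and $\rho'\to0$ uniformly as $L\to\infty$. With $y=z-K_1$, let
\[
\bar v=\V e^{-\mu(y+\rho)}\phi(y,t),\qquad\phi(y,t)=3-\frac{\min\{y,0\}^2}{\rho^2}.
\]
Writing $P=r(bu-1-v)$, we compute
\[
\bar v_t-\D_2\bar v-P\bar v=\V e^{-\mu(y+\rho)}\big[(\Gamma-P-\mu\rho')\phi+\phi_t-Q\big].
\]
Here $Q=d_2\phi_{yy}$ in the local case, and
\[
Q=d_2\int_\R J_2(s)e^{\mu s}\big(\phi(y-s,t)-\phi(y,t)+s\phi_y(y,t)\big)\,ds
\]
in the nonlocal case. We have $\phi_t\geqslant0$ and $P\leqslant\Gamma$, and $Q\leqslant0$ because $\phi$ is concave in $y$. For $y\geqslant-M$ we have $\Gamma-P\geqslant rb/2\geqslant\mu\rho'$. For $-\rho\leqslant y\leqslant-M$ we have $-Q=H_2''(\mu)/\rho^2\geqslant\mu\rho'\phi$. Thus $\bar v$ is a supersolution on $y\geqslant-\rho$.

For large $L$ we have $\bar v\geqslant\V$ on $-\rho-M\leqslant y\leqslant-\rho$, and $v_0=0$ on $y\geqslant-\rho_0$. Hence $v\leqslant3\V e^{-\mu(y+\rho)}$ everywhere. Under (A), we also have $x-c_et=z+L+(c-c_e)t\geqslant0$ on $z\geqslant-\rho$, as soon as $\rho'\leqslant c-c_e$. Therefore
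\begin{equation}\label{eq:psmall}
p=av-\alpha\leqslant Ce^{-\mu\rho/4}\qquad\text{for }z\geqslant-3\rho/4,
\end{equation}
with $C$ independent of $L$.

\textbf{Step 2: a lower barrier.} Fix a small $\gamma>0$ with $\gamma<\mu/2$ and $\gamma<(\lambda'-\lambda)/5$, and take the corresponding constants $\beta,B,q_0$ from Lemma \ref{lem:barrier}. Fix $0<\sigma\leqslant\min\{q_0,1/4\}$ so small that a translate of one of the barriers $W_q^-$ lies below $(1-2\sigma)\one_{(-\infty,0]}$. Set
\[
q(t)=\sigma e^{-\gamma\rho(t)/2},\qquad\zeta=z+\frac{\rho_0}{10}+B\int_0^tq,\qquad w^-=(U-q\psi_\gamma)(\zeta).
\]
Since $\int_0^\infty q\to0$ as $L\to\infty$, the bound \eqref{eq:psmall} holds on $\zeta\geqslant-3\rho/5$ for large $L$. On $\zeta\geqslant-\rho/2$ we have $q\psi_\gamma\leqslant\sigma$. There, for large $L$,
\[
\N[w^-]+pw^-\leqslant-\beta q\psi_\gamma+Ce^{-\mu\rho/4}\psi_\gamma\leqslant0,
\]
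where we used $|q'|\leqslant\beta q$, $U\leqslant C\psi_\gamma$ and $\gamma<\mu/2$. At $t=0$ we have $w^-\leqslant u_0$ in this region. Indeed, $u_0=1$ where $z\leqslant0$, and $U\leqslant e^{-(\lambda'-\lambda)\rho_0/10}\psi_\gamma\leqslant q(0)\psi_\gamma$ where $z>0$.

On the strip $\Sigma=\{-\rho/2-M\leqslant\zeta\leqslant-\rho/2\}$ we have $w^-\leqslant1-\sigma$. Consequently, as long as
\begin{equation}\label{eq:strip}
u\geqslant1-\sigma\quad\text{on }\Sigma,
\end{equation}
comparison gives $u\geqslant w^-$ on $\zeta\geqslant-\rho/2$, and hence
\begin{equation}\label{eq:plateau}
u\geqslant1-2\sigma\qquad\text{for }-\rho/2-M\leqslant\zeta\leqslant-\rho_0/4.
\end{equation}

\textbf{Step 3: \eqref{eq:strip} holds for all times.} By the choice of $\sigma$ and reflection, the solution of $\N[w]=0$ with datum $(1-2\sigma)\one_{[0,\infty)}$ tends to $1$ at $x=0$. By locality there are $T,R,p_0>0$, independent of $L$, with the following property. If $u(\cdot,t)\geqslant1-2\sigma$ on $[x,x+R]$ and $p\leqslant p_0$ on $[x-R,x+R]\times[t,t+T]$, then $u(x,t+T)\geqslant1-\sigma$.

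For $t\leqslant T$ and large $L$, \eqref{eq:strip} follows from locality, \eqref{eq:headstart} and \eqref{eq:psmall}. Suppose that it holds up to time $t$, and let $(x,t+T)\in\Sigma$. At a fixed point $x$, the time derivative of $\zeta+\rho/2$ lies in $[-c,0]$. So at time $t$ the interval $[x,x+R]$ lies in the region of \eqref{eq:plateau}, provided that $cT+R\leqslant\rho_0/4$. The condition on $p$ follows from \eqref{eq:psmall}. Thus $u(x,t+T)\geqslant1-\sigma$.

By induction, \eqref{eq:strip} and \eqref{eq:plateau} hold for all $t$. The point where $\zeta=-\rho_0/4$ satisfies $x\geqslant ct$, which completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:criterion}]
Part (a) follows from Proposition \ref{prop:slow}, and part (c) from Proposition \ref{prop:escape}. Part (b) follows from Corollary \ref{cor:linear}, since $c_1^0=0$ when $g(0)\leqslant0$.
\end{proof}

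\begin{proof}[\bf Proof of Theorem \ref{thm:shift}]
Suppose that $\overline c_u<c<c_e$. By (A) there is $\sigma>0$ such that $g(u)+\alpha\leqslant-\sigma$ for $x\leqslant ct$ and large $t$. Hence
\[
u_t\leqslant\D_1u-\sigma u+C\sup_{x\geqslant ct}u(x,t)
\]
for large $t$. So $u\to0$ uniformly, and then $v\to0$ uniformly. Together with $\overline c_u\leqslant c_1^*$ and Proposition \ref{prop:slow}, this proves the extinction statements in (a) and (b).

Part (c) follows from Corollary \ref{cor:linear} if the front is pulled, and from Proposition \ref{prop:escape} if it is pushed. The same two results give the persistence in (a). Indeed, when $v_0\equiv0$ the prey does not depend on $r$, and we may take $r$ so small that $c_2^*\leqslant c_1^*$.
\end{proof}

\section{Outer and inner limiting problems}\label{sec:limit}

In Sections \ref{sec:limit} and \ref{sec:formulas} the assumptions of Theorem \ref{thm:mobile} hold.

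\subsection{The outer problem}
For finite $\ell>0$, the principal eigenvalue of $\partial_{yy}+r(b\one_{\Omega_\ell}-1)$ on $\R$ has the sign of $\ell-\ell_c$, where
\[
\ell_c=(r\V)^{-1/2}\arctan\big(\V^{-1/2}\big).
\]
The constant $\V$ is a supersolution of \eqref{eq:steady}. So the largest solution $\Phi_\ell$ exists and is nondecreasing in $\ell$. If $\ell\leqslant\ell_c$, testing the equation against the principal eigenfunction gives $\Phi_\ell\equiv0$. If $\ell_c<\ell<\infty$, a small multiple of that eigenfunction is a subsolution, so $\Phi_\ell>0$.

Outside $\Omega_\ell$ we have $\Phi_\ell''\geqslant r\Phi_\ell$, so $\Phi_\ell$ decays exponentially there. Finally, $\Phi_\infty$ is positive, and it is nonincreasing because its left translates are subsolutions.

Given a continuous function $v:\R\times\R^+\to[0,\V]$, let $u^\pm(y,t)\in[m,1]$ solve
\begin{equation}\label{eq:ode}
u^\pm_t=u^\pm\big(g(u^\pm)-av\big),\qquad u^-(y,0)=m,\quad u^+(y,0)=1.
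\end{equation}
We have $(\ln(u^+/u^-))_t=g(u^+)-g(u^-)$ and $g'<0$ on $[m,1]$. Hence $0\leqslant u^+-u^-\leqslant Ce^{-kt}$. The outer problem is
\begin{equation}\label{eq:outer}
v_t=v_{yy}+rv(b\tilde u-1-v),\qquad u^-\one_{\Omega_\ell}\leqslant\tilde u\leqslant u^+\one_{\Omega_\ell},
\end{equation}
where $\tilde u$ is measurable.

\begin{lemma}\label{lem:outer}
Let $\ell\in[0,\infty]$. If $v\not\equiv0$ solves \eqref{eq:ode}--\eqref{eq:outer}, then $v(\cdot,t)\to\Phi_\ell$ locally uniformly as $t\to\infty$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_\ell$ and $\Phi=\Phi_\ell$. Suppose first that $\ell\leqslant\ell_c$. Then $v$ lies below the solution of $w_t=w_{yy}+rw(b\one_\Omega-1-w)$ with datum $\V$. That solution decreases to a steady state, which vanishes by the same eigenfunction test.

Now let $\ell>\ell_c$. We use a weighted form of Volterra's functional. Put $\bar u=h(a\Phi)$, $w=v/\Phi$ and $\Lambda(s)=s-1-\ln s$. If $\ell<\infty$, let $\omega\equiv1$. If $\ell=\infty$, let $\omega=e^{\gamma\min\{y,0\}}$ with $\gamma=(r\Phi(0)/2)^{1/2}$. In both cases $(\omega')^2\leqslant\frac r2\omega^2\Phi$. Define
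\[
E(t)=\int_\R\omega^2\Big[\Phi^2\Lambda(w)+\frac{rb}{a}\one_\Omega\Phi\bar u\,\Lambda(u^+/\bar u)\Big]dy\geqslant0.
\]
At some time $t_0>0$ the function $v$ is bounded below by a Gaussian, so $E(t_0)<\infty$. The equations give
\begin{align*}
\Phi^2w_t&=(\Phi^2w_y)_y+r\Phi^2w\,\big[b(\tilde u-\bar u\one_\Omega)-(v-\Phi)\big],\\
\big(\bar u\Lambda(u^+/\bar u)\big)_t&=(u^+-\bar u)\big[g(u^+)-g(\bar u)-a(v-\Phi)\big]\leqslant-a(u^+-\bar u)(v-\Phi).
\end{align*}
The diffusion term contributes to $E'$ the amount
\[
-\int\omega^2\Phi^2\Big(\frac{w_y}{w}\Big)^2-2\int\omega\omega'\Phi^2(w-1)\frac{w_y}{w}\leqslant\int(\omega')^2(v-\Phi)^2.
\]
The interaction terms cancel, up to an error $rb\int_\Omega\omega^2\Phi|v-\Phi|\,|\tilde u-u^+|\leqslant Ce^{-kt}$. Hence, in time-integrated form,
\[
E'\leqslant-\frac r2\int\omega^2\Phi(v-\Phi)^2+Ce^{-kt}.
\]
To justify the integration by parts, replace $\omega$ by $\omega\chi(y/R)$ with a smooth cutoff $\chi$. This adds $O(1/R)$ to the right side, and we let $R\to\infty$.

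Thus $\int_{t_0}^\infty\int\omega^2\Phi(v-\Phi)^2<\infty$. Since $v$ is uniformly continuous for $t\geqslant t_0$, the result follows.
\end{proof}

\begin{lemma}\label{lem:steady}
The function $\kappa(\ell)$ is continuous on $[0,\infty]$, vanishes on $[0,\ell_c]$ and is strictly increasing on $[\ell_c,\infty]$. The value $\kappa_\infty$ satisfies \eqref{eq:kinf}.
\end{lemma}

\begin{proof}
Any positive solution $\Phi$ of \eqref{eq:steady} solves \eqref{eq:outer} with $\tilde u=h(a\Phi)\one_{\Omega_\ell}$. By Lemma \ref{lem:outer} it equals $\Phi_\ell$. This uniqueness, the monotonicity in $\ell$ and elliptic compactness give continuity. Strict monotonicity follows from the strong maximum principle. Finally, $\Phi_\infty$ decreases from $v^*$ to $0$, and integrating the equation on each half-line gives
\[
\int_0^{\Phi_\infty(0)}s(1+s)\,ds=\frac{\Phi_\infty'(0)^2}{2r}=\int_{\Phi_\infty(0)}^{v^*}s\big(bh(as)-1-s\big)\,ds.
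\]
This is \eqref{eq:kinf}.
\end{proof}

\subsection{The inner problem}
Under (P1) or (P2), we can fix $\lambda<\lambda'$ and $\delta_0<m$ such that \eqref{eq:steep} holds for $\kappa=\kappa_\infty$. It then holds for all $\kappa\in[0,\kappa_\infty]$, and all the corresponding fronts are regular. Fix such a $\kappa$ and write $U=U_\kappa$, $c=c(\kappa)$ and $h=h(\kappa)$. We say that a function $w$ is \emph{$\nu$-close to $U$ at $X$} if $|w(\cdot+X)-U|\leqslant\nu\psi$.

\begin{lemma}\label{lem:autonomous}
For any $A,\nu>0$ there is $T\geqslant1$ with the following property. Let $0\leqslant w\leqslant 1$ and $\N[w]=0$, and suppose that
\[
W^-_{q_0}(\cdot-\xi^-)\leqslant w(\cdot,0)\leqslant W^+_{q_0}(\cdot-\xi^+),\qquad|\xi^\pm|\leqslant A.
\]
Then $w(\cdot,T)$ is $\nu$-close to $U$ at a point within distance $A$ of $cT$.
\end{lemma}

\begin{proof}
In the frame $z=x-ct$, the solution stays between two barriers centered at $\xi^-$ and $\xi^+$, whose parameters $q$ decay exponentially. Letting $t\to\infty$ shows that $\xi^-\leqslant\xi^+$.

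Fix $\nu'>0$ and suppose that $\xi^+-\xi^-\geqslant\nu'$. After a bounded time, the integral of the difference of the barriers over $|z|\leqslant A+1$ is at least $2\sigma$, where $\sigma=\sigma(A,\nu')>0$. We may also wait until both parameters are below the number $q_1$ given by Lemma \ref{lem:squeeze} for $R=2A+1$. One of the two parts of that lemma then applies. It moves either $\xi^+$ down or $\xi^-$ up by a fixed $\delta>0$.

After at most $2A/\delta$ such steps, $0\leqslant\xi^+-\xi^-<\nu'$. If $\nu'$ is small, the conclusion follows from \eqref{eq:WU} after a further bounded time.
\end{proof}

\begin{lemma}\label{lem:robust}
For every $\nu>0$ there is $\nu'>0$ with the following property. Let $p=p(t)\geqslant0$ satisfy $|p-\kappa|\leqslant\nu'$ for $t\geqslant t_0$, and let $Z$ solve \eqref{eq:scalar} with $Z(\cdot,t_0)=U$. Then there is a Lipschitz function $X$ with $|X'-c|\leqslant\nu$ such that $Z(\cdot,t)$ is $\nu$-close to $U$ at $X(t)$ for all $t\geqslant t_0$.
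\end{lemma}

\begin{proof}
Let $\nu_2\leqslant q_0$ be small. A function that is $\nu_2$-close to $U$ at $0$ lies between the two functions $W_q^\pm(\cdot\mp Bq/\beta)$, both for $q=\nu_2$ and for $q=q_0$. The solution of $\N[w]=0$ starting from it therefore stays $C\nu_2$-close to $U$ at $ct$. By Lemma \ref{lem:autonomous}, it is $\nu_2/2$-close to $U$ at some point at a fixed time $T\geqslant1$. By \eqref{eq:locality}, replacing $\kappa$ by $p(t)$ changes the solution on $[0,T]$ by at most $C_T\nu'\psi$.

For small $\nu'$, induction now gives points $X_j$ such that $Z$ is $\nu_2$-close to $U$ at $X_j$ at time $t_j=t_0+jT$, and $C\nu_2$-close at $X_j+c(t-t_j)$ for $t\in[t_j,t_{j+1}]$. Since $U$ is decreasing and $U'(0)<0$, this implies $|X_{j+1}-X_j-cT|\leqslant C\nu_2$. Here $C$ is independent of $\nu_2$. Let $X$ be the linear interpolation of the points $X_j$.
\end{proof}

The next proposition requires no rate of convergence for $p$. Its proof places barriers around a time-dependent front, as in \cite{Shen}.

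\begin{proposition}\label{prop:inner}
Let $p:\R^+\to[0,a\V]$ be continuous, with $p(t)\to\kappa$ as $t\to\infty$, and let $K,\nu>0$. Then the following holds for all sufficiently large $\tau$. For every solution of \eqref{eq:scalar} with
\begin{equation}\label{eq:innerdata}
m\one_{(-\infty,-K]}\leqslant w(\cdot,0)\leqslant\min\{1,e^{-\lambda x}\},
\end{equation}
the function $w(\cdot,\tau)$ is $\nu$-close to $U$ at a point $Y$ with $|Y-c\tau|\leqslant\nu\tau$.
\end{proposition}

\begin{proof}
Take a small $\nu_0<\nu$ and a large $t_0$. Let $Z$ and $X$ be given by Lemma \ref{lem:robust} with accuracy $\nu_0$. The function $-Z_x$ is nonnegative and solves the linearized equation. Its integral over $[X(t)-1,X(t)+1]$ is at least $U(-1)-U(1)-2\nu_0$. By \eqref{eq:positivity},
\[
-Z_x(x,t)\geqslant k\qquad\text{for }|x-X(t)|\leqslant R,\quad t\geqslant t_1:=t_0+1.
\]
Here $R$ is the constant in \eqref{eq:far}, and $k>0$ is independent of $\nu_0$ and $t_0$.

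Put $q(t)=\tilde qe^{-\beta(t-t_1)}$, $x^\pm=x\mp\tilde B\int_{t_1}^tq$ and
\[
w^\pm(x,t)=Z(x^\pm,t)\pm q(t)\psi(x^\pm-X(t)).
\]
The residual of $w^\pm$ in \eqref{eq:scalar} is given by \eqref{eq:residual}, with $U',c,\kappa,B$ replaced by $Z_x,X',p,\tilde B$. By \eqref{eq:far}, $w^+$ is a supersolution and $w^-$ is a subsolution if $\tilde B$ is large and then $\tilde q$ is small. Both constants are independent of the small number $\nu_0$ and of $t_0$, and we may assume that $\nu_0+\tilde q\leqslant\min\{q_0,h-\delta_0\}$.

All spatially constant solutions of \eqref{eq:scalar} with values in $[m,1]$ tend to $h$. So if $t_0$ is large, comparison and locality give, at time $t_1$,
\[
w\leqslant h+\tilde q/4,\qquad\liminf_{x\to-\infty}w\geqslant h-\tilde q/4,\qquad|Z(-\infty,t_1)-h|\leqslant\tilde q/4,
\]
uniformly for the data \eqref{eq:innerdata}. At that time we also have $w\leqslant Ce^{-\lambda x}$ and $Z\leqslant Ce^{-\lambda'x}$, by \eqref{eq:crude}. Hence there is $A$ such that
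\[
w^-(x+A,t)\leqslant w(x,t)\leqslant w^+(x-A,t)
\]
at $t=t_1$, and therefore for all $t\geqslant t_1$.

It follows that $w(\cdot,t)$ lies between translates of $W_{q_0}^\pm$ centered within a fixed distance $A'$ of $X(t)$. Let $T$ be given by Lemma \ref{lem:autonomous} for $A'$ and $\nu/2$. Apply that lemma and \eqref{eq:locality} on the interval $[\tau-T,\tau]$, on which $p-\kappa\to0$ uniformly as $\tau\to\infty$. We find that $w(\cdot,\tau)$ is $\nu$-close to $U$ at a point $Y$ with $|Y-c\tau|\leqslant\nu_0\tau+C$.
\end{proof}

\begin{corollary}\label{cor:uniform}
The function $c(\kappa)$ is continuous on $[0,\kappa_\infty]$, and $c(\kappa)<c_1^*$ for $\kappa>0$. For each $m_1\in(m,h(a\V))$ there is $K_0$ such that $U_\kappa(-K_0)\geqslant m_1$ for all $\kappa\in[0,\kappa_\infty]$.
\end{corollary}

\begin{proof}
Let $\kappa'$ be close to $\kappa$, and let $Z$ solve \eqref{eq:scalar} with $p\equiv\kappa'$ and datum $U_\kappa$. Apply Lemma \ref{lem:robust} for $\kappa$ and Proposition \ref{prop:inner} for $\kappa'$. They show that $|c(\kappa')-c(\kappa)|\leqslant2\nu$ and that $U_{\kappa'}$ is uniformly within $2\nu$ of a translate of $U_\kappa$. This proves continuity. It also shows that $K_0$ can be chosen locally uniformly in $\kappa$, and hence uniformly by compactness.

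For $\kappa>0$, the function $U_\kappa(x-c(\kappa)t)$ is a subsolution of the equation with $\kappa=0$ and is bounded by $h(\kappa)<1$. Lemma \ref{lem:squeeze} therefore applies to it at regular time intervals with fixed $R$ and $\sigma$. This gives $c(\kappa)<c_1^*$.
\end{proof}

\section{Explicit formulas for the speed and the range of the prey}\label{sec:formulas}

\subsection{The return estimate}
Fix $m_1$ and $K_0$ as in Corollary \ref{cor:uniform}. Enlarging $K$, we may assume that $K\geqslant K_0+\lambda^{-1}\ln2$. We say that a function $u$ \emph{has range $[X^-,X^+]$} if
\begin{equation}\label{eq:range}
m\one_{[X^-+K,\,X^+-K]}(x)\leqslant u(x)\leqslant e^{-\lambda\dist(x,[X^-,X^+])}.
\end{equation}
In that case we set
\[
\ell=\frac\eps2(X^+-X^-),\qquad n^\pm=\inf_{|x-X^\pm|\leqslant1/\eps}v(x).
\]
The function $\mathcal C(\ell):=c(\kappa(\ell))$ is continuous and nonincreasing on $[0,\infty]$.

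\begin{proposition}\label{prop:return}
Let $\eta'>0$ and $\ell_1\in(\ell_c,\infty)$, and put $n_*=\frac12\min_{[-2,2]}\Phi_{\ell_1}$. There is $N\geqslant1$ with the following property. Suppose that $\eps\leqslant1/N$, that $u(\cdot,0)$ has range $[X^-,X^+]$ with $X^+-X^-\geqslant N$, and that $0\leqslant v(\cdot,0)\leqslant\V$. Then, at some time $\tau\in[1,N]$, the prey has range $[X^--s^-\tau,X^++s^+\tau]$, where for each sign:
\begin{enumerate}
\item[\rm(i)] $\mathcal C(\ell)-\eta'\leqslant s^\pm\leqslant c_1^*+\eta'$;
\item[\rm(ii)] if $n^\pm\geqslant n_*$, then $s^\pm\leqslant\mathcal C(\ell)+\eta'$;
\item[\rm(iii)] if $\ell\geqslant\ell_1$, then $\tilde n^\pm\geqslant\min\{2n^\pm,n_*\}$.
\end{enumerate}
Here $\ell$ and $n^\pm$ refer to time $0$, and $\tilde n^\pm$ are the corresponding infima at time $\tau$.
\end{proposition}

\begin{proof}
Otherwise, for each integer $j$ there is a counterexample $(u_j,v_j)$ with $N=j$. Along a subsequence, $\ell_j\to\ell\in[0,\infty]$, and each of the conditions $\ell_j\geqslant\ell_1$ and $n_j^\pm\geqslant n_*$ holds either for all $j$ or for none. We show that, along a further subsequence, every sufficiently large $\tau$ has the required properties for all large $j$. This is a contradiction. The two edges are treated in the same way, so we consider the right one and assume that $X_j^+=0$.

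\textbf{Step 1: the outer limit.} We use the variable $y=\eps_jx$. In this variable, the measure of $S_2(t)$ converges in total variation to the heat kernel of $\partial_{yy}$, locally uniformly in $t>0$. In the local case the two coincide. In the nonlocal case the measure is a mixture of rescaled convolution powers of $J_2$, with Poisson weights of mean $d_2t\to\infty$. The claim then follows from Prokhorov's theorem: normalized sums of independent, identically distributed variables with a density and finite variance converge to the normal law in total variation \cite[Chapter 4]{IL}.

Pass to a subsequence along which $u_j$, $v_j(\cdot,0)$ and the reaction terms of the predators converge weakly-$*$ in $L^\infty$. Let $\tilde u$ be the limit of $u_j$. By Duhamel's formula, $v_j$ converges locally uniformly on $\R\times\R^+$ to a solution $v$ of
\[
v_t=v_{yy}+rv(b\tilde u-1-v).
\]
By \eqref{eq:crude}, $\tilde u=0$ a.e.\ outside $\Omega_\ell$. If $y\in\Omega_\ell$, then the distance from the point $x=y/\eps_j$ to both edges tends to infinity. On bounded $x$-neighborhoods of this point, $v_j$ converges uniformly to $v(y,t)$ for each $t>0$. Comparison and \eqref{eq:locality} then show that all limit points of $u_j$ at $(y,t)$ lie in $[u^-(y,t),u^+(y,t)]$. So $v$ solves \eqref{eq:ode}--\eqref{eq:outer}.

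Let $p(t)=av(0,t)$. By Lemma \ref{lem:outer}, $p(t)\to\kappa$, where $\kappa=\kappa(\ell)$ if $v\not\equiv0$ and $\kappa=0$ if $v\equiv0$.

\textbf{Step 2: the prey near the edge.} Return to the variable $x$. Let $w_j$ solve \eqref{eq:scalar} with this $p(t)$, with datum equal to $u_j(\cdot,0)$ for $x\geqslant X_j^-/2$ and to $m$ elsewhere. This datum satisfies \eqref{eq:innerdata}. Choose $0<\nu<\min\{\eta'/3,m_1-m\}$ so small that
\begin{equation}\label{eq:nu}
\nu\psi(z)\leqslant\tfrac12e^{-\lambda z},\qquad H_1(\lambda)+\bar g\leqslant\lambda(c(\kappa)-\nu).
\end{equation}
Fix a large $\tau$. By Proposition \ref{prop:inner}, $w_j(\cdot,\tau)$ is $\nu$-close to $U_\kappa$ at a point $Y_j$ with $|Y_j-c(\kappa)\tau|\leqslant\nu\tau$. By \eqref{eq:locality}, $(u_j-w_j)(\cdot,\tau)\to0$ locally uniformly. Recall that $U_\kappa\leqslant e^{-\lambda z}$ and $U_\kappa(-K_0)\geqslant m_1$. Thus, on any bounded set and for large $j$,
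\begin{equation}\label{eq:newedge}
m\one_{(-\infty,Y_j-K_0]}(x)\leqslant u_j(x,\tau)\leqslant2e^{-\lambda(x-Y_j)}.
\end{equation}

\textbf{Step 3: the prey away from the edges.} The solution of $w'=w(g(w)-a\V)$ with $w(0)=m$ exceeds $m$ at time $\tau$. By locality, $u_j(x,\tau)\geqslant m$ at all points of $[X_j^-,0]$ whose distance from both ends exceeds a constant depending on $\tau$ but not on $j$.

By \eqref{eq:crude} there is $R=R(\tau)$ such that $u_j\leqslant\delta_0$ for $x\geqslant R$ and $t\leqslant\tau$. Hence $(u_j)_t\leqslant\D_1u_j+\bar gu_j+Ce^{-2\lambda(x-R)}$, and
\[
u_j(x,\tau)\leqslant e^{(H_1(\lambda)+\bar g)\tau-\lambda x}+C_\tau e^{-2\lambda x}.
\]
By \eqref{eq:nu}, the upper bound in \eqref{eq:newedge} therefore holds for all $x$ beyond a constant independent of $j$.

Together with the same estimates at the left edge, this proves \eqref{eq:range} at time $\tau$, with right edge $s_j^+\tau=Y_j+\lambda^{-1}\ln2$. For large $\tau$ we have $|s_j^+-c(\kappa)|\leqslant2\nu$. Since $\mathcal C(\ell)\leqslant c(\kappa)\leqslant c_1^*$ and $\mathcal C(\ell_j)\to\mathcal C(\ell)$, we obtain (i). If $n_j^+\geqslant n_*$, then $v\not\equiv0$ and $c(\kappa)=\mathcal C(\ell)$, which gives (ii).

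\textbf{Step 4: the predators.} Let $\ell_j\geqslant\ell_1$. In the variable $y$, the new edge tends to $0$. If $v\not\equiv0$, then $v(\cdot,\tau)>n_*$ on $[-2,2]$ for large $\tau$, by Lemma \ref{lem:outer}. Hence $\tilde n_j^+\geqslant n_*$ for large $j$.

If $v\equiv0$, let $\varphi_j$ solve $\varphi_t=\D_2\varphi+r(bu_j-1-v_j)\varphi$ with datum $\one_{\{|y|\leqslant1\}}$. Then $v_j\geqslant n_j^+\varphi_j$. As in Step 1, $\varphi_j$ converges to the solution of $\varphi_t=\varphi_{yy}+r(b\tilde u-1)\varphi$ with the same datum. Now $\tilde u\to1$ uniformly on $\Omega_\ell$ as $t\to\infty$, and $\ell>\ell_c$. So $\varphi\to\infty$ locally uniformly. For large $\tau$ we have $\varphi(\cdot,\tau)\geqslant3$ on $[-2,2]$, and hence $\tilde n_j^+\geqslant2n_j^+$ for large $j$. This proves (iii).
\end{proof}

\subsection{Slowing, stopping and reversal}

\begin{proof}[\bf Proof of Theorem \ref{thm:mobile}]
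The datum $u_0$ has range $[-L-K,L+K]$. We choose $\eta'$ and $\ell_1$ below, take $L_0\geqslant N$ and $\eps_0\leqslant1/N$, and apply Proposition \ref{prop:return} repeatedly. This is possible as long as the length of the range is at least $N$. Let $X^\pm(t)$ be the edges at the last return time not exceeding $t$. Successive return times differ by at most $N$. So \eqref{eq:range-all-t} follows from \eqref{eq:crude}, locality and $m>\theta_0$. Since $v_0\not\equiv0$, we have $n^\pm>0$ after the first step.

\textbf{Case (a).} Take $\eta'<\min\{\eta,c(\kappa_\infty)\}$ and any $\ell_1\in(\ell_c,\infty)$. By (i), $s^\pm\geqslant c(\kappa_\infty)-\eta'>0$ at every step. So the iteration never stops, and $\ell\to\infty$. By (iii), $n^\pm\geqslant n_*$ from some step on. Then (i) and (ii) give $|s^\pm-\mathcal C(\ell)|\leqslant\eta'$, and $\mathcal C(\ell)\to c(\kappa_\infty)$. Together with Corollary \ref{cor:uniform}, this proves (a).

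\textbf{Case (b).} The integral $\int_0^{h(\kappa)}f_\kappa$ is strictly decreasing in $\kappa$ and has the sign of $c(\kappa)$. By Lemma \ref{lem:steady}, \eqref{eq:maxwell} defines a unique $\ell_*\in(\ell_c,\infty)$, and $\mathcal C(\ell)$ has the sign of $\ell_*-\ell$. Choose $0<\sigma\leqslant\eta/2$ such that $\ell_1:=\ell_*-2\sigma>\ell_c$ and $|\mathcal C|\leqslant\eta/2$ on $[\ell_*-2\sigma,\ell_*+2\sigma]$. Let
\[
\eta'=\tfrac12\min\big\{\mathcal C(\ell_*-\sigma),\,-\mathcal C(\ell_*+\sigma)\big\}.
\]
Take $\eps_0$ so small that $\ell_1/\eps_0\geqslant N$ and that $\ell$ changes by less than $\sigma$ in each step.

Whenever $\ell\leqslant\ell_*-\sigma$, (i) shows that $\ell$ increases by at least $\eps\eta'$. So the length never falls below $N$, and $\ell\geqslant\ell_1$ from some step on. By (iii), $n^\pm\geqslant n_*$ from some later step on. After that, (ii) shows that $\ell$ decreases by at least $\eps\eta'$ whenever $\ell\geqslant\ell_*+\sigma$. Therefore, eventually, $|\ell-\ell_*|\leqslant2\sigma$ and $|s^\pm|\leqslant\eta$.

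If the data are even, then so is $u$, and \eqref{eq:range-all-t} shows that $X^++X^-$ is bounded. Since $X^+-X^-$ is bounded as well, the proof is complete.
\end{proof}

\subsection{Slowing by a slower predator}

\begin{proof}[\bf Proof of Theorem \ref{thm:capture}]
We start from an auxiliary system with
\[
\tilde g(u)=(u+\tfrac14)(1-u),\qquad d_1=r=1,\qquad b=4.
\]
For this system $\theta_0=3/8$, the linear speed of the prey is $1$, and its front speed is $3/(2\sqrt2)>1$. By \eqref{eq:cubic}, (H) and (P1) hold for small $a$. Fix a large $d_2\geqslant1$ and a solution $(\tilde u,v)$ as in Theorem \ref{thm:mobile}, with $\max\tilde u_0<1$. We claim that $\sup\tilde u<1$.

By \eqref{eq:range-all-t} there is $R>K'$ such that $\tilde u\leqslant1/2$ outside the $R$-neighborhood of $[X^-(t),X^+(t)]$. We take $R$ so large that $R-K'$ exceeds all jumps of $X^\pm$. The preceding proof shows that $n^\pm\geqslant n_*$ at all late return times. By \eqref{eq:positivity} there are $t_1$ and $\sigma\in(0,1/2)$ such that $v\geqslant\sigma$ within distance $R$ of $X^\pm(t)$ for $t\geqslant t_1$. Decreasing $\sigma$, we also have $v(\cdot,t_1)\geqslant\sigma$ on $[X^-(t_1),X^+(t_1)]$.

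On $[X^-+K',X^+-K']$ we have $b\tilde u-1\geqslant1/2$, so the constant $\sigma$ is a subsolution for $v$ there. Comparison between successive return times gives $v\geqslant\sigma$ wherever $\tilde u>1/2$ and $t\geqslant t_1$. Put
\[
A=\max\Big\{\tfrac12,\ h(a\sigma),\ \sup_{\R\times[0,t_1]}\tilde u\Big\}<1.
\]
Then $\tilde u_t\leqslant\tilde u_{xx}$ wherever $\tilde u>A$. The maximum principle gives $\tilde u\leqslant A$, as claimed.

Now let $g$ be any function satisfying (G), positive on $[0,1)$, with $g(s)=\tilde g(2s)$ on $[0,A/2]$. Then $(u,v)=(\tilde u/2,v)$ solves \eqref{eq:system} with this $g$ and with $b=8$. For this solution,
\[
c_1^0=1\leqslant\overline c_u\leqslant\frac{3}{2\sqrt2}<2\sqrt{7d_2}=c_2^*.
\]
It remains to choose $g$ on $(A/2,1)$. Integrating $U''+c_1^*U'=-f(U)\leqslant0$ over $(z,\infty)$ gives $|U'|\leqslant c_1^*U$. Therefore
\[
\int_0^1f=c_1^*\int_\R|U'|^2\leqslant\frac{(c_1^*)^2}{2}.
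\]
Taking $g$ large on $[3/5,4/5]$, we obtain $c_1^*>c_2^*$. Theorem \ref{thm:criterion}(c) then provides solutions of the same system with $\underline c_u=c_1^*$.
\end{proof}

\end{document}
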